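\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Waiting in Sparse Kidney Exchange Pools: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A kidney exchange program can match pairs as they enroll, or it can collect
them in chunks. For 2-way exchanges in a sparse pool of $n$ pairs, Ashlagi,
Jaillet and Manshadi showed that sublinear chunks gain only $o(n)$ matches over
online matching, whereas linear chunks gain $\Theta(n)$ and still fall
$\Theta(n)$ short of waiting until the end. We give a short proof that uses one
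telescoping sum and first-moment counts. It needs no concentration inequality
and no theorem on matchings in random graphs, and it allows arbitrary
tie-breaking. It also gives a sharper result: chunks of size $S\gg\log n$ gain
$\Theta(S)$ matches over online matching.
\end{abstract}

\section{Introduction}

Two kidney patients, each with a willing but incompatible donor, can sometimes
both be transplanted by swapping donors. A program that arranges such exchanges
has to choose how many pairs to collect between match runs. A larger pool
offers more options, which matters most to highly sensitized patients, but it
takes longer to assemble.

\citet{AJM} studied this choice in a model with $n$ arrivals, in which some
pairs are easy to match and the others have a bounded expected number of
possible partners. Their algorithm, \emph{Chunk Matching} ($CM$), computes a
maximum matching after every chunk of $S$ arrivals. Their main result separates
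two regimes. If $S=n^{1-\epsilon}$, waiting gains $o(n)$ matches. If
$S=\beta n$ with $0<\beta<1$, it gains $\Theta(n)$, even over a scheme in which
the easy pairs already wait that long, and waiting until the end gains a further
$\Theta(n)$.

We reprove this result in full, together with its companion on unequal waiting
times. This covers Theorems 3.1--3.3 and Corollaries 3.4--3.5 of \citet{AJM}.
Their separate results on 3-way cycles, chains and denser pools are not treated
here.

The difficulty in comparing two schemes is that their pools diverge, so an early
lead might later grow or disappear. We deal with this once, by bounding the
value of a match. Leaving one more hard pair in the pool raises the expected
number of hard pairs left at the end by at most $1$. It also raises it by at
least a constant, because with constant probability no partner for that pair
ever arrives. Hence the total loss of a scheme is, up to a constant factor and a
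logarithmic error, the sum of its losses in single chunks, each measured
\emph{in its own pool}. What remains is to count a few small subgraphs.

\subsection{Related work}

The only earlier proof known to us is that of \citet{AJM}. It first treats
homogeneous random graphs, with separate arguments for the two linear bounds,
and then passes to the two-type model. It uses the matching number of sparse
random graphs (\citet{AFP}), Azuma's inequality with the Borel--Cantelli lemma,
a procedure for extracting disjoint augmenting paths, a further argument for
chunks after the first, and the Erd\H{o}s--R\'enyi perfect matching theorem. None
of these is needed below, and both linear bounds come from the same count.

Several ideas of that paper are kept: waiting nodes of one type are
interchangeable, a short chunk mostly creates disjoint stars, losses are
witnessed by augmenting paths with three edges, and holding an easy pair helps a
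hard pair that arrives after it. Our contribution is the two-sided comparison in
Proposition~\ref{prop:telescope}, together with a choice of paths that are
automatically disjoint and on which every tie-breaking rule fails.

The telescoping sum is a standard device in dynamic programming. It is a form of
the performance difference lemma of \citet{KL}, and the compensated coupling of
\citet{VB} charges mistakes in a similar way. \citet{MJ} use the number of free
nodes as the state of greedy matching on a random bipartite graph, and analyze
it with differential equations.

Waiting has also been studied in other models. \citet{Unver} considers exchange
with compatibility determined by blood types. \citet{AAGK} and \citet{ABJM}
study waiting times in steady state, and \citet{ANS} compare greedy matching
with batching in large markets with departures.

\section{The dynamic compatibility graph}
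\label{sec:model}

We use the model of \citet{AJM}, with each possible 2-way exchange drawn as an
undirected edge. Fix $c>0$, $0<p\le1$ and $0\le\rho\le1$, and put $d=pc$. For
$t=1,\dots,n$, node $t$ arrives at time $t$ and reveals its type and its edges
to earlier nodes. Types are independent: H (hard) with probability $\rho$, and
L (easy) otherwise. Given the types, edges are independent, with probabilities
\[
(c/n)^2\ \text{ for H-H},\qquad q:=d/n\ \text{ for H-L},\qquad
p^2\ \text{ for L-L}.
\]
The \emph{H-L graph} has all $n$ nodes and only the H-L edges. A node is
\emph{waiting} if it has arrived and is not yet matched. We write $\nu(G)$ for
the number of edges in a maximum matching of $G$, and $a\mid b$ if $a$ divides
$b$.

We assume $n\ge 2c$, so that $q\le 1/2$ and
\[
(1-q)^n\ge\kappa:=e^{-2d}.
\]
Constants in $O(\cdot)$ and $\Theta(\cdot)$ depend only on $c$, $p$ and $\rho$.

\section{Chunk matching: main results}
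\label{sec:chunk}

For $S_H\mid S_L\mid n$, the scheme $CM(S_H,S_L)$ takes the following steps
after the arrival at time $t$.
\begin{enumerate}
\item If $S_H\mid t$, it makes an \emph{H-run}: it removes a maximum matching
of the graph on the waiting nodes, with the L-L edges left out.
\item If $S_L\mid t$, it then makes a \emph{full run}: it removes a maximum
matching of the graph on the nodes still waiting, with all edges allowed.
\end{enumerate}
Ties may be broken by any rule, possibly randomized, that uses only what has
been revealed so far. Different schemes may use different rules. The
\emph{online scenario} is $CM(1,1)$. Let $\mu(S_H,S_L)$ be the expected number
of nodes matched by $CM(S_H,S_L)$. This is $\E{M_C(S_H,S_L)}$ in the notation of
\citet{AJM}; counting exchanges instead of nodes would halve it.

\begin{theorem}[Sublinear Waiting]
\label{thm:sub}
If $S_H\mid S_L\mid S\mid n$, then
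\[
-O(\log n)\ \le\ \mu(S,S)-\mu(S_H,S_L)\ \le\ \tfrac12(d+d^2)S+O(\log n).
\]
\end{theorem}

\begin{theorem}[Linear Waiting]
\label{thm:lin}
Let $0<\rho<1$. There is $\delta=\delta(c,p,\rho)>0$ such that, if
$S_H\mid S_L\mid S\mid n$ and $S_H<S$, then
\[
\mu(S,S)-\mu(S_H,S_L)\ \ge\ \delta\,(S/n)^4\,n-O(\log n).
\]
\end{theorem}

\noindent The third theorem concerns the scheme in which only L-L exchanges are
postponed.

\begin{theorem}[Nonuniform Waiting]
\label{thm:non}
Let $S\mid n$. Then $\mu(1,S)-\mu(1,1)\le O(S+\log n)$. If $0<\rho<1$, there is
also $\delta'=\delta'(c,p,\rho)>0$ such that
\[
\mu(1,S)-\mu(1,1)\ \ge\ \delta' S-O(\log n).
\]
\end{theorem}

\noindent The statements of \citet{AJM} are special cases.

\begin{corollary}
\label{cor:AJM}
Assume that all chunk sizes below divide $n$.
\begin{enumerate}[(a)]
\item If $S=o(n)$, and in particular if $S=n^{1-\epsilon}$ with $0<\epsilon<1$,
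then
\[
\mu(S,S)\le\mu(1,S)+o(n)\qquad\text{and}\qquad\mu(S,S)\le\mu(1,1)+o(n).
\]
\item Let $0<\rho<1$ and fix $0<\beta<1$. There is $\delta_\beta>0$ such that,
for all large $n$, each of
\begin{gather*}
\mu(n,n)-\mu(\beta n,\beta n),\qquad \mu(\beta n,\beta n)-\mu(1,\beta n),\\
\mu(\beta n,\beta n)-\mu(1,1),\qquad \mu(1,\beta n)-\mu(1,1)
\end{gather*}
is at least $\delta_\beta n$.
\item If $S=n^{1-\epsilon}$ with $0\le\epsilon<1$ fixed, then
$\mu(1,S)\le\mu(1,1)+O(S)$ for all large $n$.
\end{enumerate}
\end{corollary}

\noindent Part (a) follows from Theorem~\ref{thm:sub}. In part (b), apply
Theorem~\ref{thm:lin} with $S=n$ for the first difference and with $S=\beta n$
for the next two. The last difference and part (c) come from
Theorem~\ref{thm:non}. The condition $0<\rho<1$, which is the heterogeneous case
of \citet{AJM}, cannot be dropped from (b). When $\rho=1$ every scheme matches
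$O(1)$ nodes in expectation, and when $\rho=0$ every scheme matches
$n-O(\log n)$, by Lemma~\ref{lem:full}(a) below.

Theorems~\ref{thm:sub} and~\ref{thm:non} also determine the order of the gain
between the two regimes.

\begin{corollary}
\label{cor:order}
If $0<\rho<1$, $S\mid n$ and $S/\log n\to\infty$, then
$\mu(S,S)-\mu(1,1)=\Theta(S)$.
\end{corollary}

Section~\ref{sec:HL} sets up the comparison on the H-L graph.
Section~\ref{sec:proofs} uses it to prove Theorems~\ref{thm:sub}
and~\ref{thm:lin}, and Appendix~\ref{app:non} does the same for
Theorem~\ref{thm:non}.

\section{Chunk matching and the sparse H-L graph}
\label{sec:HL}

Fix a scheme and a divisor $W$ of $n$, which need not be one of its chunk sizes.
Cut the horizon into $K=n/W$ \emph{windows} of $W$ consecutive periods. Let
$X_k$ be the number of H nodes waiting at the end of window $k$, after any runs
at that time, and let $X_0=0$.

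Let $B_k$ be the subgraph of the H-L graph induced by the nodes that arrive in
window $k$ and the $X_{k-1}$ H nodes waiting at its start. The \emph{shortfall}
of the scheme in this window is
\[
\Delta_k=\nu(B_k)-\#\{\text{H nodes matched during window }k\}.
\]
It can be negative, since the scheme may use edges outside $B_k$. Put
\[
D^+=\sum_{k=1}^K\E{\max(\Delta_k,0)},\qquad
D^-=\sum_{k=1}^K\E{\max(-\Delta_k,0)}.
\]

\begin{proposition}
\label{prop:telescope}
There is a number $v_W$, the same for all schemes and tie-breaking rules, such
that
\[
\kappa D^+-D^-\ \le\ \E{X_K}-v_W\ \le\ D^+-\kappa D^-.
\]
\end{proposition}

\begin{proof}
For an integer $x\ge0$, take $x$ nodes of type H and $W$ further nodes with
random types, and join each H-L pair independently with probability $q$. Call
this graph $B(x)$, and let $f(x)$ be the number of its H nodes minus
$\nu(B(x))$. Define
\[
V_K(x)=x,\qquad V_{k-1}(x)=\E{V_k(f(x))},\qquad v_W=V_0(0).
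\]
Construct $B(x+1)$ by adding one H node to $B(x)$. Then $f(x+1)-f(x)$ is $0$ or
$1$. It is $1$ if the added node is isolated, which has probability at least
$(1-q)^W$. Backward induction on $k$ therefore gives
\begin{equation}
\label{eq:slope}
\kappa\ \le\ (1-q)^{n-kW}\ \le\ V_k(x+1)-V_k(x)\ \le\ 1.
\end{equation}

Let $F_k$ be the number of H nodes of $B_k$ minus $\nu(B_k)$, so that
$X_k=F_k+\Delta_k$. Every possible edge of $B_k$ has an end that arrives in
window $k$. Hence, given everything that happened before this window, $B_k$ is
distributed as $B(X_{k-1})$. Thus $\E{V_k(F_k)}=\E{V_{k-1}(X_{k-1})}$, and
\[
\E{X_K}-v_W=\sum_{k=1}^K\E{V_k(X_k)-V_{k-1}(X_{k-1})}
=\sum_{k=1}^K\E{V_k(F_k+\Delta_k)-V_k(F_k)}.
\]
By \eqref{eq:slope}, the difference inside the last expectation lies between
$\kappa\Delta_k$ and $\Delta_k$.
\end{proof}

\section{The heterogeneous graph and proofs of Theorems \ref{thm:sub} and
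\ref{thm:lin}}
\label{sec:proofs}

Since a maximum matching is maximal, no H-L edge joins two waiting nodes after
an H-run, and no edge at all does so after a full run. Also, the expected number
of nodes that lie on H-H edges is at most $2\binom n2(c/n)^2\le c^2$. These
facts let us pass from the H-L graph to the whole graph.

\begin{lemma}
\label{lem:full}
Consider $CM(S_H,S_L)$ with windows of length $W$.
\begin{enumerate}[(a)]
\item $\mu(S_H,S_L)=n-\E{X_K}-O(\log n)$.
\item If $S_L\mid W$, then $D^-=O(\log n)$.
\item If $S_H=W$, then $D^+=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $r=1+\lceil4p^{-2}\log n\rceil$. The probability that some $r$ nodes of
type L are pairwise nonadjacent is at most
$n^r(1-p^2)^{\binom r2}\le(ne^{-p^2(r-1)/2})^r\le1/n$. So the expected number of
L nodes waiting after any given full run is at most $r$. Apply this at time $n$.

(b) At most $\nu(B_k)$ H nodes are matched along edges of $B_k$. Any other H
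node matched in window $k$ lies on an H-H edge, or is matched to an L node that
was waiting at the start of the window. The window starts with an empty pool or
just after a full run. So there are at most $r$ such L nodes in expectation, and
they have no waiting neighbors at that moment. Given the past, each has in
expectation at most $Wq$ H neighbors arriving in the window. Hence
$D^-\le c^2+KrWq=c^2+rd$.

(c) The first run of window $k$ is the H-run at its end, when all nodes of $B_k$
are waiting. This run selects at least $\nu(B_k)$ edges, and each of them covers
an H node.
\end{proof}

For $CM(W,W)$ both (b) and (c) apply, so (a) and
Proposition~\ref{prop:telescope} give $\mu(W,W)=n-v_W+O(\log n)$. Applying (a)
and the proposition again, to an arbitrary scheme $CM(S_H,S_L)$ and its
shortfalls, we obtain
\begin{equation}
\label{eq:key}
\kappa D^+-D^--O(\log n)\ \le\ \mu(W,W)-\mu(S_H,S_L)\ \le\
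D^+-\kappa D^-+O(\log n).
\end{equation}
In the next two proofs we take $W=S$. Then $D^-=O(\log n)$ by
Lemma~\ref{lem:full}(b), so only $D^+$ has to be estimated.

\begin{proof}[\bf Proof of Theorem \ref{thm:sub}]
The lower bound follows from \eqref{eq:key} and $D^+\ge0$. For the upper bound,
fix a maximum matching of $B_k$. Call an edge $h\ell$ of it \emph{good} if its H
end $h$ arrived before window $k$ and has no neighbor in $B_k$ other than
$\ell$. Call it \emph{bad} otherwise.

For a good edge $h\ell$, consider the first H-run after $\ell$ arrives. It takes
place in window $k$, and $\ell$ is waiting when it starts. If this run matches
$\ell$, assign to $h\ell$ the partner of $\ell$, which is an H node. If not,
then $h$ is no longer waiting after the run, and we assign $h$ to $h\ell$. In
this second case the partner of $h$ is not an L node of the window, since $\ell$
was the only candidate. So distinct good edges are assigned distinct H nodes,
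all matched during window $k$. Therefore $\Delta_k$ is at most the number of bad
edges.

A bad edge either has both ends arriving in the window, or has an H end with two
L neighbors arriving in the window. It follows that
\[
D^+\le\frac nS\left[\binom S2q+n\binom S2q^2\right]\le\tfrac12(d+d^2)S,
\]
and \eqref{eq:key} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:lin}]
We may assume $S\ge12$, since otherwise $(S/n)^4n=O(1)$ and
Theorem~\ref{thm:sub} suffices. As $S/S_H$ is an integer greater than $1$, the
time $\tau=S_H\lfloor S/(2S_H)\rfloor$ lies in $[S/3,S/2]$. The scheme makes an
H-run at time $\tau$.

The graph $B_1$ is the H-L graph on the nodes $1,\dots,S$. Call a connected
component of $B_1$ a \emph{trap} if it is a path
\[
\ell'\ \text{---}\ h\ \text{---}\ \ell\ \text{---}\ h',
\qquad h,\ell\le\tau<h',\ell',
\]
with $h,h'$ of type H and $\ell,\ell'$ of type L. A maximum matching of $B_1$
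contains two edges of each trap, namely the outer ones. The scheme cannot use
both, because the adjacent nodes $h$ and $\ell$ would then both be waiting after
the H-run at time $\tau$. So if there are $T$ traps, the scheme uses at most
$\nu(B_1)-T$ edges of $B_1$. Every other H node that it matches in the first
window lies on an H-H edge. Hence $D^+\ge\E{\Delta_1}\ge\E T-c^2$.

There are $\tau(\tau-1)(S-\tau)(S-\tau-1)\ge(S/4)^4$ choices of
$(h,\ell,h',\ell')$. A choice forms a trap when the four types are right, the
three edges are present, and the other H-L edges of $B_1$ at these nodes are
absent. There are at most $4n$ such possible edges, so
\[
\E T\ \ge\ (S/4)^4\rho^2(1-\rho)^2q^3(1-q)^{4n}
\ \ge\ \frac{\rho^2(1-\rho)^2d^3\kappa^4}{256}\,(S/n)^4\,n.
\]
By \eqref{eq:key}, the theorem holds with
$\delta=\rho^2(1-\rho)^2d^3\kappa^5/256$.
\end{proof}

\section{Discussion}

Corollary~\ref{cor:order} shows that the sublinear and linear regimes are two
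cases of one estimate. Above the logarithmic scale, the gain from waiting has
the same order as the chunk size. Theorem~\ref{thm:lin} with $S=n$ adds that the
loss against $CM(n,n)$ is at least $\delta n-O(\log n)$ for every other scheme,
with one constant $\delta$. We have not tried to optimize the constants or the
logarithmic error.

The proof never estimates the size of a maximum matching. It relies on the fact
that, with 2-way exchanges, the pool after a full run is described by a single
number, apart from a few L nodes. With 3-way cycles or chains, directed arcs
between waiting nodes remain useful later, so the argument would need a larger
state.

\begin{thebibliography}{9}

\bibitem[Anderson et~al.(2017)]{AAGK}
R.~Anderson, I.~Ashlagi, D.~Gamarnik, and Y.~Kanoria.
Efficient dynamic barter exchange.
\emph{Operations Research}, 65(6):1446--1459, 2017.

\bibitem[Aronson et~al.(1998)]{AFP}
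J.~Aronson, A.~Frieze, and B.~Pittel.
Maximum matchings in sparse random graphs: Karp--Sipser revisited.
\emph{Random Structures \& Algorithms}, 12(2):111--177, 1998.

\bibitem[Ashlagi et~al.(2013)]{AJM}
I.~Ashlagi, P.~Jaillet, and V.~H. Manshadi.
Kidney exchange in dynamic sparse heterogenous pools.
arXiv:1301.3509, 2013.

\bibitem[Ashlagi et~al.(2019)]{ABJM}
I.~Ashlagi, M.~Burq, P.~Jaillet, and V.~Manshadi.
On matching and thickness in heterogeneous dynamic markets.
\emph{Operations Research}, 67(4):927--949, 2019.

\bibitem[Ashlagi et~al.(2023)]{ANS}
I.~Ashlagi, A.~Nikzad, and P.~Strack.
Matching in dynamic imbalanced markets.
\emph{Review of Economic Studies}, 2023. arXiv:1809.06824.

\bibitem[Kakade and Langford(2002)]{KL}
S.~Kakade and J.~Langford.
Approximately optimal approximate reinforcement learning.
In \emph{Proceedings of the 19th International Conference on Machine Learning},
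2002.

\bibitem[Mastin and Jaillet(2013)]{MJ}
A.~Mastin and P.~Jaillet.
Greedy online bipartite matching on random graphs.
arXiv:1307.2536, 2013.

\bibitem[\"Unver(2010)]{Unver}
M.~U. \"Unver.
Dynamic kidney exchange.
\emph{Review of Economic Studies}, 77:372--414, 2010.

\bibitem[Vera and Banerjee(2019)]{VB}
A.~Vera and S.~Banerjee.
The Bayesian prophet: A low-regret framework for online decision making.
arXiv:1901.05028, 2019.

\end{thebibliography}

\appendix

\section{Remaining proof from Section \ref{sec:chunk}}
\label{app:non}

\begin{proof}[\bf Proof of Theorem \ref{thm:non}]
Two applications of Theorem~\ref{thm:sub} give the upper bound:
\[
\mu(1,S)\le\mu(S,S)+O(\log n)\le\mu(1,1)+O(S+\log n).
\]

For the lower bound, apply \eqref{eq:key} to $CM(1,S)$ with $W=1$. Here $D^+=0$
by Lemma~\ref{lem:full}(c), so
\[
\mu(1,S)-\mu(1,1)\ge\kappa D^--O(\log n).
\]
Suppose that an L node $\ell$ and a later H node $h$ arrive in the same chunk
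$\{jS+1,\dots,(j+1)S\}$, and that the edge $\ell h$ is a connected component of
the H-L graph. No full run takes place between the two arrivals, and $\ell$ has
no other H neighbor, so $\ell$ is waiting when $h$ arrives. The H-run at time
$h$ therefore matches at least one H node. Since $B_h$ contains no L node,
$\Delta_h\le-1$.

Distinct components have distinct nodes $h$. There are
$\frac nS\binom S2=n(S-1)/2$ choices of $\ell<h$ in a common chunk, and each
forms such a component with probability at least $\rho(1-\rho)q(1-q)^{2n}$. Thus
\[
D^-\ge\tfrac12\rho(1-\rho)d\kappa^2(S-1),
\]
and the theorem holds with $\delta'=\rho(1-\rho)d\kappa^3/2$.
\end{proof}

\end{document}
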